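\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
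\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Abelian resolutions of singular schemes]{Abelian resolutions of singular schemes and their cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme of a smooth quasi-projective variety $M$ of dimension $e$ in characteristic zero, and let $p\leq e$ be the projective dimension of $\cO_X$ over $\cO_M$. We embed the perfect complexes on $X$ in the derived category of a noetherian abelian category of cohomological dimension at most $e+p$. The category $D^b(coh(X))$ is a Verdier quotient of this derived category. The bound $e+p$ is optimal for all $1\leq p\leq e$. This extends a theorem of Lunts on unions of hyperplanes in general position.
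\end{abstract}

\maketitle

\section{Introduction}

An {\it abelian resolution} of a singular scheme $X$ is, roughly, a noetherian abelian category $\cM$ of finite cohomological dimension together with a fully faithful functor
$$\cL:\Perf(X)\to D^b(\cM)$$
(see Definition \ref{def}). The cohomological dimension $\cd(\cM)$ plays the role of the dimension of the resolution. In this paper we find the optimal bound for it in terms of an ambient smooth variety.

The model is the localization theorem of Lunts \cite[Theorem 4.5]{L1}. There $X$ is a union of hyperplanes in general position in $\bbP^{n+1}$, and $\cM$ is the category of coherent sheaves on the configuration scheme formed by their intersections. Its derived category is saturated, and $\cd(\cM)\leq 2n$ for any number of hyperplanes \cite[Theorem 3.14, Proposition 4.2]{L1}.

We prove such a theorem for {\it every} closed subscheme $X$ of a smooth quasi-projective variety $M$ in characteristic zero. Let $e=\dim M$ and let $p$ be the projective dimension of $\cO_X$ over $\cO_M$. We construct a sheaf of algebras $\Lambda$ on a blow-up of $M$ such that $coh(\Lambda)$ is an abelian resolution of $X$ and
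$$\cd(coh(\Lambda))\leq e+p\leq 2e$$
(Theorem \ref{main}). The degree of $X$ and the multiplicities of its points do not enter this bound. The right adjoint of $\cL$ identifies $D^b(coh(X))$ with a Verdier quotient of $D^b(coh(\Lambda))$, so we also get a categorical desingularization in the sense of Bondal and Orlov \cite{BO}.

The bound cannot be lowered. For all $1\leq p\leq e$ there is a complete intersection of codimension $p$ in $\bbP^e_{\mathbb C}$ such that {\it every} abelian resolution of it has cohomological dimension at least $e+p$ (Theorem \ref{sharp}). Taking $p=e$ shows that there is no bound in terms of $\dim X$ alone. In the last section we return to hyperplanes in $\bbP^{n+1}$, now in arbitrary position and with arbitrary multiplicities. The bound there is $n+2$.

The existence of categorical resolutions is known. Lunts \cite{L2} showed that a reduced scheme is resolved by a smooth poset scheme exactly when it is Du Bois. Kuznetsov and Lunts \cite{KL} resolved every separated scheme of finite type in characteristic zero by a smooth DG category, and Efimov \cite{E} showed that one can make the direct image a Verdier localization. Another construction is due to De Deyn \cite{D}. For proper $X$, Orlov \cite{O2} embedded the resolution of \cite{KL} in the derived category of a smooth projective variety. Gerpe Vilas and Shuklin \cite{GS} found crepant resolutions of simple normal crossing varieties. The general constructions glue a number of pieces which depends on the singularities. As far as we know, no bound on the cohomological dimension depending only on $e$ was known.

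Our algebra $\Lambda$ is a version for DG algebras of Auslander's algebra \cite{A}, which is also the basic tool of \cite{KL}. Chains of partial products of a function were used for a similar purpose in \cite{BIKR}. Diagonalizing a complex by blowing up its determinantal ideals is the method of Hu and Li \cite{HL}. In the lower bound we produce morphisms vanishing on cohomology from a family of modules, an idea of Rouquier \cite{R}, Krause and Kussin \cite{KK} and Oppermann \cite{Op}.

Two limitations should be stated. We need characteristic zero in order to principalize one ideal. Also, $\Lambda$ is supported over all of $M$, so that, unlike the resolution in \cite{KL}, ours is not trivial over the smooth locus of $X$. For hypersurfaces we remove the second limitation in Theorem \ref{hyp}.

\section{Abelian resolutions}

\subsection{Definition}
We work over a perfect field $k$. Varieties are irreducible. Modules are right modules unless stated otherwise. For a complex $C$ we put $C_i=C^{-i}$. The symbols $D^{\leq i}$ and $\tau_{\leq i}$ refer to the upper indices.

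Let $\cG$ be a locally noetherian Grothendieck category and $\cM\subset\cG$ its subcategory of noetherian objects. As usual we identify $D^b(\cM)$ with the subcategory of $D(\cG)$ of complexes with bounded noetherian cohomology. The cohomological dimension $\cd(\cG)=\cd(\cM)$ is the supremum of the $i$ for which $\Ext^i$ is not identically zero.

\begin{defn}\label{def}
An {\it abelian resolution} of a quasi-projective scheme $X$ is a $k$-linear category $\cG$ as above with $\cd(\cG)<\infty$, together with a $k$-linear exact functor $\cL:D(qcoh(X))\to D(\cG)$ and a right adjoint $\cR$ of $\cL$, such that

(R1) $\cL$ is fully faithful;

(R2) $\cL(\Perf(X))\subset D^b(\cM)$;

(R3) for some $a$, both $\cL$ and $\cR$ send $D^{\leq 0}$ to $D^{\leq a}$.
\end{defn}

\begin{example}
The category $qcoh(X/S)$ of a hyperplane configuration scheme in \cite{L1} is an abelian resolution of the union of the hyperplanes. (Full faithfulness extends from perfect complexes to all complexes, because $\cL$ preserves direct sums and compact objects.) If $X$ is projective, so is $qcoh(V)$ for a smooth projective $V$, provided $\cL$ is a fully faithful integral functor with bounded coherent kernel.
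\end{example}

\subsection{Coherent algebras}
Our resolutions will be categories of modules over a sheaf of algebras. Recall that a triangulated category is {\it smooth} if it is the derived category of a DG algebra which is perfect as a bimodule over itself. Saturated categories and Serre functors are understood as in \cite{BK}.

\begin{lemma}\label{global}
Let $Y$ be a quasi-projective variety of dimension $e$ and $\Lambda$ a coherent $\cO_Y$-algebra. Assume that $\gldim\Lambda_y\leq\dim\cO_{Y,y}+p$ for every point $y\in Y$. Then

i) $\cd(qcoh(\Lambda))\leq e+p$;

ii) $D(qcoh(\Lambda))$ is smooth and its compact objects form $D^b(coh(\Lambda))$;

iii) if $Y$ is projective, then $D^b(coh(\Lambda))$ is saturated and has a Serre functor.
\end{lemma}

\begin{proof}
i). Let $F$ be coherent and $F'$ quasi-coherent. The sheaf $\cExt^q_\Lambda(F,F')$ has zero stalks at points of codimension $<q-p$. So it is a union of coherent $\cO_Y$-modules with supports of dimension $\leq e+p-q$. The local-to-global spectral sequence gives $\Ext^i(F,F')=0$ for $i>e+p$. This suffices, since injective dimension can be tested on coherent modules.

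ii). The compact objects are the perfect complexes of $\Lambda$-modules, and by the assumption every coherent module is perfect. Let $E$ be a compact generator of $D(qcoh(Y))$. Then $D(qcoh(\Lambda))$ is the derived category of $\bbR\End(E\otimes\Lambda)$. By means of the generator $E^\vee\boxtimes E$, bimodules over this DG algebra correspond to complexes of $\Lambda^{op}\boxtimes\Lambda$-modules on $Y\times Y$. The diagonal bimodule corresponds to the coherent module $\Lambda$ placed on the diagonal.

It is therefore enough to see that $\Lambda(U)^{op}\otimes_k\Lambda(U)$ has finite global dimension for each affine open $U$. This can be tested on simple modules. Since $k$ is perfect, these are direct summands of tensor products of simple modules over the two factors. Hence their projective dimension is at most $2(e+p)$.

iii). The category is now smooth and proper. So it and its opposite are Ext-finite, idempotent complete and have strong generators. Apply \cite[Theorem 1.3]{BV} and \cite{BK}.
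\end{proof}

\section{Auslander algebras of DG algebras}\label{local}

This section is local. Let $(R,\fm)$ be a regular local ring of dimension $t$. Fix an integer $p\geq1$ and elements $f_1,\dots,f_n\in\fm\setminus\fm^2$, where $n\geq0$. Put $g_0=1$ and $g_s=f_1\cdots f_s$. For complexes of $R$-modules, $\Hom(C,C')$ denotes the chain maps of degree zero, {\it not} taken modulo homotopy, and $Z_j(C)$ denotes the cycles in $C_j$.

\subsection{Diagonal complexes}
For $j\geq0$ and $0\leq s\leq n$ consider the complexes
$$S_j=R[j],\qquad K_{s,j}=(R\stackrel{g_s}{\longrightarrow}R),$$
the second one placed in lower degrees $j+1$ and $j$. We have
$$\Hom(S_j,C)=Z_j(C),\quad
\Hom(K_{s,j},C)=\{(a,b)\in Z_j(C)\times C_{j+1}\mid g_sa=db\}.$$
Hence the only nonzero morphisms among these complexes are of the types
$$S_j\to S_j,\quad S_j\to K_{r,j},\quad K_{s,j-1}\to S_j,\quad
K_{s,j-1}\to K_{r,j},\quad K_{s,j}\to K_{r,j}.$$
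Taking the component in degree $j$ identifies each of the first four $\Hom$'s with $R$. It identifies the last one with the ideal $(g_r:g_s)$, which is $(g_r/g_s)$ for $s\leq r$ and $R$ for $s\geq r$. In particular these complexes are pairwise non-isomorphic and have the local endomorphism ring $R$.

\begin{defn}
A complex is {\it diagonal} if it is isomorphic to a finite direct sum of complexes $K_{s,j}$. The {\it truncation} of a complex $C$ is the quotient complex
$$\tr C=(0\to C_p/Z_p(C)\to C_{p-1}\to C_{p-2}\to\cdots).$$
\end{defn}

Every chain map $C\to\tr C'$ factors uniquely through $\tr C$. We have $\tr K_{s,j}=K_{s,j}$ for $j<p$, and $\tr K_{s,j}=0$ for $j\geq p$. If $r\leq s$, the Koszul complexes of $(g_r,g_s)$ and of $(g_r,0)$ are isomorphic. So
\begin{equation}\label{tensor}
K_{r,i}\otimes K_{s,j}\simeq K_{r,i+j}\oplus K_{r,i+j+1}\qquad(r\leq s).
\end{equation}

Let $Q$ be a finite direct sum of the complexes $S_j$ and $K_{s,j}$ with $0\leq j<p$, in which each of them occurs. Put $\Gamma=\End(Q)$ and $h_C=\Hom(Q,C)$. The ring $\Gamma$ is semiperfect. Its indecomposable projective modules are the $h_U$, where $U$ is an indecomposable summand of $Q$. We call $F(U)=\Hom_\Gamma(h_U,F)$ the {\it value} of a module $F$ at $U$. The simple quotient $L_U$ of $h_U$ has value $R/\fm$ at $U$ and zero elsewhere.

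\begin{lemma}\label{gamma}
Let $F$ be a $\Gamma$-module of finite length. Then $\Ext^i_\Gamma(F,L_{K_{s,j}})=0$ for all $i>t+1$ and all $s,j$.
\end{lemma}

\begin{proof}
For any module $F$ let $\delta(F)$ be the supremum of the $i$ for which one of these Ext groups is nonzero. Thus $\delta(h_{K_{s,j}})=0$ and $\delta(h_{S_j})=-\infty$. For $F'\subset F$ we have
$$\delta(F/F')\leq\max\{\delta(F),\delta(F')+1\}.$$
Dividing successively by a regular system of parameters, we get $\delta(F/\fm F)\leq\delta(F)+t$ if $F$ is free over $R$. Likewise $\delta(F/\fm F)\leq\delta(F)+t-1$ if $F$ is free over one of the regular rings $R/f_r$. It suffices to show that $\delta(L)\leq t+1$ for each simple $L$.

Fix $j<p$. The inclusion $S_j\subset K_{r,j}$ gives a module
$$E_r=E_{r,j}=h_{K_{r,j}}/h_{S_j},\qquad\delta(E_r)\leq0.$$
Its value at $K_{s,j}$ is $(g_r:g_s)$, and all its other values are zero. For $r\geq1$ there are two injective maps: the inclusion $E_r\subset E_{r-1}$ and the multiplication $f_r:E_{r-1}\to E_r$.

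Let $\nabla_r$ be the cokernel of the second map. Its value at $K_{s,j}$ is $R/f_r$ for $s\geq r$ and zero for $s<r$. Hence $\delta(\nabla_r)\leq1$ and $\delta(\nabla_r/\fm\nabla_r)\leq t$. Put $\nabla_{n+1}=0$. Since $f_{r+1}\in\fm$, the inclusion $E_{r+1}\subset E_r$ induces the first map in the sequence
\begin{equation}\label{simple}
0\to\nabla_{r+1}/\fm\nabla_{r+1}\to\nabla_r/\fm\nabla_r\to L_{K_{r,j}}\to0.
\end{equation}
Comparing values shows that the sequence is exact. So $\delta(L_{K_{r,j}})\leq t+1$ for $r\geq1$.

If $n\geq1$, then $L_{K_{0,j}}$ is the reduction modulo $\fm$ of $E_0/E_1$, whose only nonzero value is $R/f_1$. If $n=0$, it is the reduction of $E_0$. In both cases $\delta(L_{K_{0,j}})\leq t$.

Finally, for $j\geq1$ the projection $K_{n,j-1}\to S_j$ induces an injection $E_{n,j-1}\to h_{S_j}$. It is surjective at each $K_{s,j-1}$, because $g_s$ divides $g_n$. So its cokernel has $\delta\leq1$, and the only nonzero value of this cokernel is $R$ at $S_j$. For $j=0$ the module $h_{S_0}$ itself has these two properties. Reduction modulo $\fm$ gives $\delta(L_{S_j})\leq t+1$.
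\end{proof}

\subsection{Global dimension}
Let $B$ be an associative DG $R$-algebra which is diagonal as a complex and has $B_0=R$. If $N$ is a DG $B$-module, then so is $\tr N$. Put
$$G=\tr(Q\otimes_RB),\qquad\Lambda=\End_B(G)=\Hom(Q,G),$$
where $\End_B$ means $B$-linear chain maps of degree zero. Thus $\Lambda$ is an ordinary ring, with a ring homomorphism $\Gamma\to\Lambda$. By \eqref{tensor} the complex $G$ is a sum of $K_{s,j}$'s with $j<p$. So the right $\Gamma$-module $\Lambda=h_G$ is a finite sum of modules $h_{K_{s,j}}$. In particular $\Lambda$ is free of finite rank over $R$.

\begin{prop}\label{gl}
We have $\gldim\Lambda\leq t+p$.
\end{prop}

\begin{proof}
Since $\Lambda$ is finite over the noetherian local ring $R$, it suffices to bound $\pd_\Lambda F$ for a simple module $F$.

\medskip
\noindent{\it Step 1.} Resolve $F$ by finitely generated free $\Lambda$-modules. This is also a projective resolution over $\Gamma$, and no $h_{S_j}$ occurs in it. Hence $\Ext^\bullet_\Gamma(F,L_{S_j})=0$. Together with Lemma \ref{gamma} this shows that $\Ext^{t+2}_\Gamma(F,L)=0$ for all simple $L$, so $\pd_\Gamma F\leq t+1$. Therefore the $(t+1)$-st syzygy $F^0$ of $F$ over $\Lambda$ is projective over $\Gamma$.

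\medskip
\noindent{\it Step 2.} Define $\Lambda$-modules $F^j$ by the exact sequences
$$0\to F^{j+1}\to F^j\otimes_\Gamma\Lambda\to F^j\to0.$$
They split over $\Gamma$. By induction each $F^j$ is a finitely generated projective $\Gamma$-module, and the middle terms are projective over $\Lambda$. Write $F^j=h_{C(j)}$, where $C(j)$ is a sum of summands of $Q$. For any such complex $C$ the natural map
$$h_C\otimes_\Gamma\Lambda\to\Hom_B(G,\tr(C\otimes B))=h_{\tr(C\otimes B)}$$
is an isomorphism, since it is one for $C=Q$. Thus
$$C(j+1)\oplus C(j)\simeq\tr(C(j)\otimes B).$$

Suppose that $j<p$ and that $C(j)$ vanishes in lower degrees $<j$. Since $B_0=R$, the right hand side agrees with $C(j)$ in lower degrees $\leq j$. Counting ranks, we see that $C(j+1)$ vanishes in lower degrees $\leq j$. By induction $C(p)$ vanishes in lower degrees $<p$. Every nonzero summand of $Q$ has a term in these degrees, so $C(p)=0$. Hence $\pd_\Lambda F^0\leq p-1$ and $\pd_\Lambda F\leq t+p$.
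\end{proof}

\section{Localization theorem}

Let $M$ be a smooth quasi-projective variety of dimension $e$ and $X\neq M$ a nonempty closed subscheme. Put
$$p=\max_{x\in X}\pd_{\cO_{M,x}}\cO_{X,x}.$$
Then $1\leq p\leq e$. If $X$ is Cohen--Macaulay of pure dimension, $p$ is its codimension.

\begin{thm}\label{main}
Let $k$ have characteristic zero. There exist a projective birational morphism $\mu:Y\to M$ with $Y$ smooth, an $\cO_Y$-algebra $\Lambda$ which is locally free of finite rank, and functors $\cL$, $\cR$ which make $qcoh(\Lambda)$ an abelian resolution of $X$. In particular
$$\cL:\Perf(X)\to D^b(coh(\Lambda))$$
is fully faithful. Moreover,

i) $\cd(coh(\Lambda))\leq e+p$;

ii) $\cR$ commutes with direct sums and induces an equivalence
$$D^b(coh(\Lambda))/\ker\cR\stackrel{\sim}{\to}D^b(coh(X));$$

iii) $D(qcoh(\Lambda))$ is smooth; if $M$ is projective, then $D^b(coh(\Lambda))$ is saturated and has a Serre functor.
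\end{thm}

We first construct $\Lambda$ and then the two functors.

\subsection{The algebra}
We use the notation $\tr$ for complexes of sheaves as well.

\begin{lemma}
There is a quasi-isomorphism of associative DG $\cO_M$-algebras $\cA\to\cO_X$, where $\cA=(\cA_p\to\dots\to\cA_0)$ is a complex of vector bundles and $\cA_0=\cO_M$.
\end{lemma}

\begin{proof}
Build a tensor algebra $\cA'=T_{\cO_M}(V_1\oplus V_2\oplus\cdots)$ on vector bundles $V_i$ of lower degree $i$. Choose $V_1$ with a surjection $d$ onto the ideal of $X$, and then successively $V_{i+1}$ with a surjection $d$ onto the cycles of degree $i$. This gives a resolution of $\cO_X$ by vector bundles. Its truncation $\cA=\tr\cA'$ is a quotient DG algebra and is still a resolution. The term $\cA_p$ is a $p$-th syzygy of $\cO_X$, hence is locally free.
\end{proof}

\begin{lemma}\label{diag}
There exist a projective birational morphism $\mu:Y\to M$ with $Y$ smooth and divisors $0=\Delta_0<\Delta_1<\dots<\Delta_m$ on $Y$ such that

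i) each $\Delta_s-\Delta_{s-1}$ is a smooth prime divisor;

ii) every stalk of $\cB=\mu^*\cA$ is a direct sum of stalks of complexes $K_s[j]$, $0\leq j<p$, where $K_s=(\cO_Y(-\Delta_s)\to\cO_Y)$ lies in lower degrees $1$ and $0$.
\end{lemma}

\begin{proof}
Let $I_{i,r}$ be the ideal of $r\times r$ minors of $d:\cA_i\to\cA_{i-1}$, for $r$ between $0$ and the generic rank. Let $\mathfrak a$ be the product of all the $I_{i,r}$ and all the ideals
$$I_{i,r}I_{j,s-1}+I_{i,r-1}I_{j,s}\qquad(r,s\geq1).$$
By Hironaka's theorem we can choose $\mu$ so that $\mathfrak a\cO_Y$ is the ideal of a divisor with smooth components. Every factor of $\mathfrak a$ then becomes invertible on $Y$.

A matrix over a local domain whose ideals of minors are all principal has a Smith normal form. Indeed, if the matrix is nonzero, one entry $b$ divides all the others, and elementary operations split it off. The ideal of $r\times r$ minors is $b$ times the ideal of $(r-1)\times(r-1)$ minors of the remaining block, so induction applies.

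Thus at a point $y\in Y$ we can write $\cB_{i,y}=Z_i\oplus W_i$, where $Z_i$ is the module of cycles. Since $\cB$ is generically exact, $Z_p=0$ and $d:W_i\to Z_{i-1}$ is an injection of free modules of equal rank. It has the same ideals of minors as $d:\cB_{i,y}\to\cB_{i-1,y}$. Diagonalizing it, we decompose $\cB_y$ into two-term complexes of rank one with differentials $b_{i,r}$, where $I_{i,r}\cO_{Y,y}=(b_{i,1}\cdots b_{i,r})$. Hence the $b_{i,r}$ are local equations of globally defined effective divisors $\Xi_{i,r}$ with smooth components. By the choice of $\mathfrak a$ each ideal $(b_{i,r},b_{j,s})$ is principal. So the $b_{i,r}$ are totally ordered by divisibility.

Let $\Xi^{(l)}$ be the divisor whose multiplicity along each prime divisor is the $l$-th smallest of the multiplicities of the $\Xi_{i,r}$, counted with repetitions. Near any point, $\Xi^{(1)}\leq\Xi^{(2)}\leq\cdots$ is a rearrangement of the $\Xi_{i,r}$. Refine this chain, starting from $0$ and adding one prime divisor at a time, to get the $\Delta_s$.
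\end{proof}

Now put
$$Q=\bigoplus_{j=0}^{p-1}(\cO_Y\oplus K_0\oplus\dots\oplus K_m)[j],\qquad G=\tr(Q\otimes\cB),$$
$$\Lambda=\cEnd_\cB(G)=\cHom(Q,G),$$
where again only chain maps of degree zero are taken. At a point $y$ this is the construction of Section \ref{local}: the $f_r$ are the equations of those $\Delta_s-\Delta_{s-1}$ which pass through $y$. So $\Lambda$ is locally free, and by Proposition \ref{gl}
\begin{equation}\label{bound}
\gldim\Lambda_y\leq\dim\cO_{Y,y}+p\quad\text{for all }y\in Y.
\end{equation}

\subsection{The functors}
Consider the summands $U^0=\cO_Y$ and $U^i=K_0[i-1]$, $1\leq i\leq p$, of $Q$. Let $\epsilon_i\in\Lambda$ be the corresponding idempotents. For a complex $C$ in nonnegative lower degrees we have $\cHom(U^i,C)=C_i$. Therefore
$$G_i=\Lambda\epsilon_i,\qquad\epsilon_iG=\tr(U^i\otimes\cB).$$
So the DG $\Lambda$-$\cB$-bimodule $G$ is a finite complex of direct summands of the left module $\Lambda$. Its dual $P=\cHom^\bullet_\Lambda(G,\Lambda)$ is a DG $\cB$-$\Lambda$-bimodule.

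\begin{lemma}\label{central}
i) The action of $\cB$ on $G$ defines a quasi-isomorphism
$$\cB\to\cHom^\bullet_\Lambda(G,G)=P\otimes_\Lambda G.$$

ii) The complex $P\epsilon_j$ is acyclic for $0\leq j<p$.
\end{lemma}

\begin{proof}
i). Filter the first argument of $\cHom^\bullet_\Lambda(G,G)$ by degree. The graded pieces are shifts of $\cHom_\Lambda(G_i,G)=\epsilon_iG$. For $i\geq1$ these are acyclic, since $U^i$ is contractible. Hence restriction to the subcomplex $G_0\subset G$ is a quasi-isomorphism onto $\epsilon_0G=\tr\cB=\cB$. This map is the evaluation at $1\in\epsilon_0G$, so its composition with the action map is the identity of $\cB$.

ii). The term of $P\epsilon_j$ in upper degree $i$ is $\epsilon_iG_j$, which is $(U^i\otimes\cB)_j$ for $j<p$. The differential comes from the sequence of complexes
$$0\to U^0\to U^1\to\dots\to U^p\to\cO_Y[p]\to0,$$
in which $U^{i-1}\to U^i$ is an isomorphism in lower degree $i-1$. This sequence is split exact in each degree. Tensor it with $\cB$ and note that $(\cB[p])_j=0$ for $j<p$.
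\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts i) and iii) follow from \eqref{bound} and Lemma \ref{global}.

\medskip
\noindent{\it Step 1.} Let $D(\cA)$ and $D(\cB)$ be the derived categories of quasi-coherent DG modules. Let $D^b_c(\cA)$ and $D^b_c(\cB)$ be the subcategories of modules with bounded coherent cohomology. The quasi-isomorphism $\cA\to\cO_X$ identifies $D(\cA)$ with $D(qcoh(X))$ and $D^b_c(\cA)$ with $D^b(coh(X))$.

The adjoint functors $\bbL\mu^*:D(\cA)\to D(\cB)$ and $\bbR\mu_*$ agree with the usual ones on the underlying complexes of $\cO$-modules, because $\cA$ is a finite complex of vector bundles. Since $M$ and $Y$ are smooth, $\bbR\mu_*\cO_Y=\cO_M$. By the projection formula $\bbL\mu^*$ is fully faithful. Both functors preserve $D^b_c$, as $\mu$ is proper and of finite Tor-dimension.

The functor $(-)\otimes^{\bbL}_\cB P:D(\cB)\to D(qcoh(\Lambda))$ has the right adjoint $\cHom^\bullet_\Lambda(P,-)=(-)\otimes_\Lambda G$. The unit of this adjunction is an isomorphism by Lemma \ref{central} i). Put
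$$\cL(N)=\bbL\mu^*N\otimes^{\bbL}_\cB P,\qquad\cR(F)=\bbR\mu_*(F\otimes_\Lambda G).$$
Then (R1) holds. Condition (R3) holds because $P$ and $G$ are bounded and $\mu_*$ has finite cohomological dimension. Clearly $\cR$ commutes with direct sums and preserves bounded coherent complexes.

Let $\cO_M(1)$ be ample. The sheaves $\cO_X(l)$ generate $\Perf(X)$ as a thick subcategory, and $\cL(\cO_X(l))=\mu^*\cO_M(l)\otimes P$. This gives (R2).

\medskip
\noindent{\it Step 2.} It remains to show that $\cR$ is a Verdier localization on bounded coherent complexes. Put $\epsilon=\epsilon_0+\dots+\epsilon_p$. Since $G=\Lambda\epsilon\otimes_{\epsilon\Lambda\epsilon}\epsilon G$, the functor $\cR$ is the composition
$$D^b(coh(\Lambda))\xrightarrow{F\mapsto F\epsilon}D^b(coh(\epsilon\Lambda\epsilon))
\xrightarrow{\otimes\,\epsilon G}D^b_c(\cB)\xrightarrow{\bbR\mu_*}D^b_c(\cA).$$
The first functor comes from a Serre quotient of abelian categories, so it is a Verdier localization \cite[Theorem 3.2]{M}. For the other two it suffices to find fully faithful left adjoints. For the third one we have $\bbL\mu^*$.

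On unbounded categories the second functor has the left adjoint $N\mapsto F\epsilon$, where $F=N\otimes^{\bbL}_\cB P$. It is fully faithful by Lemma \ref{central} i). We must check that it preserves bounded coherent complexes. The complex $F\otimes_\Lambda G\simeq N$ of $\cO_Y$-modules has a finite filtration with quotients $F\epsilon_j[j]$. For $j<p$ these are acyclic by Lemma \ref{central} ii). So as a complex of $\cO_Y$-modules $F\epsilon\simeq F\epsilon_p\simeq N[-p]$, which is what we needed.
\end{proof}

\begin{remark}
The proof works over any perfect field, provided the ideal $\mathfrak a$ in Lemma \ref{diag} can be principalized as stated there. The equality $\bbR\mu_*\cO_Y=\cO_M$ is then supplied by \cite{CR}.
\end{remark}

\section{Optimality of the bound}

\begin{thm}\label{sharp}
Let $k$ be uncountable and $1\leq p\leq e$. Let $X\subset\bbP^e$ be the complete intersection
$$x_1^{2p}=\dots=x_p^{2p}=0,$$
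where $x_0,\dots,x_e$ are the homogeneous coordinates. Then every abelian resolution $\cG$ of $X$ has $\cd(\cG)\geq e+p$.
\end{thm}

The proof rests on two general lemmas and one computation. Fix an abelian resolution $(\cG,\cL,\cR)$ of $X$.

\subsection{Ghosts}
A morphism in $D(\cG)$ is a {\it ghost} if it induces zero on all cohomology objects. Put $g=\cd(\cG)$. We will use that
\begin{equation}\label{van}
\Hom(D^{\geq i}(\cG),D^{\leq j}(\cG))=0\quad\text{if }i-j>g.
\end{equation}
Indeed, since $g<\infty$, acyclic complexes of injectives are contractible, so every complex of injectives is K-injective. Truncating an injective resolution, we represent an object of $D^{\leq j}$ by a complex of injectives in degrees $\leq j+g$.

\begin{lemma}\label{ghost}
Let $\phi:N\to N'$ be a morphism in $D^b(coh(X))$. Assume that $\cL\phi$ factors through a composition of $d\geq0$ ghosts, and that $g\leq d+1$. Then $\phi$ factors through a perfect complex.
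\end{lemma}

\begin{proof}
Put $A=\cL N$ and $A'=\cL N'$, and fix an integer $i$. For a ghost $C\to C'$ the composition $\tau_{\leq i}C\to C'$ factors through $\tau_{\leq i-1}C'$. Hence $\tau_{\leq i}A\to A'$ factors through $\tau_{\leq i-d}A'$. So the composition $A\to A'\to\tau_{>i-d}A'$ factors through a morphism $\tau_{>i}A\to\tau_{>i-d}A'$.

The obstruction to lifting this morphism to $A'$ lies in
$$\Hom(\tau_{\geq i+1}A,(\tau_{\leq i-d}A')[1]).$$
This group is zero by \eqref{van}, because $d+2>g$. Therefore $\cL\phi=\psi+\psi'$, where $\psi$ factors through $\tau_{>i}A$ and $\psi'$ factors through $\tau_{\leq i-d}A'$. By (R1) we have $\phi=\cR\psi+\cR\psi'$.

Choose $i\ll0$. By (R3) there are then no nonzero morphisms from $\cR(\tau_{\leq i-d}A')$ to the bounded complex $N'$. So $\cR\psi'=0$. Next choose a perfect complex $C$ and a morphism $C\to N'$ whose cone lies in $D^{\leq-r}$, with $r\gg0$ depending on $i$. By (R3) and \eqref{van}, every morphism $\tau_{>i}A\to A'$ factors through $\cL C$. So $\phi=\cR\psi$ factors through $\cR\cL C=C$.
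\end{proof}

Call an object of $\cG$ {\it countable} if it is the union of an increasing sequence of noetherian subobjects.

\begin{lemma}\label{eigen}
Let $y$ be an endomorphism of a countable object $V$. Then $y-c$ is a monomorphism for all but countably many $c\in k$.
\end{lemma}

\begin{proof}
The sum of the subobjects $\ker(y-c)$ is direct. So a noetherian subobject of $V$ meets only finitely many of them nontrivially. Each nonzero one meets some member of the given sequence nontrivially.
\end{proof}

\subsection{A family of modules}
Put $d=e+p-2$. Let $B=k[x_1,\dots,x_e,q_2,\dots,q_p]$, a polynomial ring in $d+1$ variables. Put
$$w=x_1^{2p}+q_2x_2^{2p}+\dots+q_px_p^{2p},\qquad R=B/(w).$$
Rename the variables $x_{p+1},\dots,x_e,q_2,\dots,q_p$ as $v_p,\dots,v_d$. Make
$$F_0=k[z,y_1,\dots,y_d]/(z^p)$$
into an $R$-algebra by
$$x_1\mapsto z,\qquad x_{i+1}\mapsto zy_i\quad(1\leq i<p),\qquad v_i\mapsto y_i\quad(p\leq i\leq d).$$
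Given $c_1,\dots,c_d\in k$, put $F_i=F_0/(y_1-c_1,\dots,y_i-c_i)$. The exact sequences
\begin{equation}\label{family}
0\to F_{i-1}\xrightarrow{y_i-c_i}F_{i-1}\to F_i\to0
\end{equation}
and the projection $F_0\to F_d$ define a morphism in $D(R)$,
$$\theta:F_d\to F_{d-1}[1]\to\dots\to F_0[d]\to F_d[d].$$

\begin{lemma}\label{theta}
For any $c_1,\dots,c_d$ the morphism $\theta$ does not factor through a perfect complex of $R$-modules.
\end{lemma}

\begin{proof}
We have $F_d=k[z]/(z^p)=B/J$, where $J$ is generated by the regular sequence
$$h_0=x_1^p,\qquad h_i=x_{i+1}-c_ix_1\quad(1\leq i<p),\qquad h_i=v_i-c_i\quad(p\leq i\leq d).$$
Let $\xi_0,\dots,\xi_d$ be the generators of its Koszul complex over $B$. Let $\eta_1,\dots,\eta_d$ be the generators of the Koszul complex of the $y_i-c_i$ over $F_0$. Both complexes resolve $F_d$. A map from the first to the second is given by $\xi_0\mapsto0$, by $\xi_i\mapsto z\eta_i$ for $1\leq i<p$, and by $\xi_i\mapsto\eta_i$ for $i\geq p$.

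On the second complex $\theta$ is represented by $\eta_1\cdots\eta_d\mapsto\pm1$. So its image in $\Ext^d_B(F_d,F_d)$ is represented by a cocycle with $\xi_1\cdots\xi_d\mapsto\pm z^{p-1}\neq0$. There are no nonzero coboundaries, because the $h_i$ kill $F_d$. Hence $\theta\neq0$.

Since $x_i^p\in J$ for $i\leq p$, we can write $w=\sum w_ih_i$ with $w_i\in J$. The Tate resolution \cite{T} of $F_d$ over $R$ is the complex $T$ obtained from the Koszul complex on $\xi_0,\dots,\xi_d$ over $R$ by adjoining a divided power variable $\sigma$ of lower degree $2$ with differential $\sum w_i\xi_i$. All its differentials vanish modulo $J$, so $\Ext^\bullet_R(F_d,F_d)=\Hom_R^\bullet(T,F_d)$. The chain map $u:T\to T[2]$ given by $\sigma^{(l)}\mapsto\sigma^{(l-1)}$ is surjective. Therefore $\theta u^l\neq0$ for all $l$.

On the other hand $R$ is Gorenstein of finite dimension. So for a perfect complex $C$ we have $\Ext_R^{2l}(F_d,C)=0$ for $l\gg0$. If $\theta$ factored through $C$, this would give $\theta u^l=0$.
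\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $H\subset\bbP^e\times\bbP^{p-1}$ be the hypersurface $\sum_{i=1}^pq_ix_i^{2p}=0$. We have the regular embedding $\iota:X\times\bbP^{p-1}\to H$ and the projection $\pi:X\times\bbP^{p-1}\to X$. Write $D_{sg}$ for the quotient $D^b(coh)/\Perf$. By Orlov's theorem \cite[Theorem 2.1]{O1} the functor $\iota_*\pi^*$ induces an equivalence $D_{sg}(X)\to D_{sg}(H)$. Its right adjoint $\bbR\pi_*\iota^!$ preserves direct sums, bounded coherent complexes and perfect complexes. So it induces the inverse equivalence.

The chart $x_0=q_1=1$ is an affine open embedding $\lambda:\Spec R\to H$. Put
$$\Psi=\bbR\pi_*\iota^!\lambda_*:D(R)\to D(qcoh(X)).$$
We claim that the cohomology objects of $\cL\Psi(F)$ are countable for every countably generated $R$-module $F$. Indeed, by (R2), (R3) and approximation by perfect complexes, $\cL N$ has noetherian cohomology objects for each $N\in D^b(coh(X))$. The sheaf $\lambda_*F$ is the union of an increasing sequence of coherent sheaves, and $\cL\bbR\pi_*\iota^!$ commutes with homotopy colimits. This proves the claim.

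Since $k$ is uncountable, Lemma \ref{eigen} allows us to choose $c_1,\dots,c_d$ one after another so that $y_i-c_i$ is a monomorphism on all cohomology objects of $\cL\Psi(F_{i-1})$. By \eqref{family} each morphism $\cL\Psi(F_i)\to\cL\Psi(F_{i-1})[1]$ is then a ghost. The sheaf $\lambda_*F_d$ has finite length, so $\Psi(\theta)$ is a morphism in $D^b(coh(X))$.

Suppose that $g\leq d+1$. By Lemma \ref{ghost}, $\Psi(\theta)$ is zero in $D_{sg}(X)$. Hence $\lambda_*\theta$ is zero in $D_{sg}(H)$, that is, it factors through a perfect complex. Restricting to $\Spec R$ we contradict Lemma \ref{theta}. Therefore $g\geq d+2=e+p$. \qed

\section{Hypersurfaces and hyperplane arrangements}

\subsection{Hypersurfaces}
For $p=1$ there is a smaller algebra, which lives over $X$ itself. Let $X\subset M$ be a nonzero effective divisor. Let $\mu:Y\to M$ be projective and birational, with $Y$ smooth and $\bbR\mu_*\cO_Y=\cO_M$, and assume that the components of $\Delta=\mu^*X$ are smooth. In characteristic zero such a $\mu$ exists and can be chosen to be an isomorphism outside the singular locus of $X$. Choose a chain $0=\Delta_0<\dots<\Delta_m=\Delta$ with prime differences and put
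$$T=\bigoplus_{s=1}^m\cO_{\Delta_s},\qquad\Lambda'=\cEnd_{\cO_\Delta}(T).$$
Let $\epsilon\in\Lambda'$ be the projector onto $\cO_\Delta$, and let $\nu:\Delta\to X$ be the restriction of $\mu$.

\begin{thm}\label{hyp}
The functors
$$\cL(N)=\bbL\nu^*N\otimes^{\bbL}_{\cO_\Delta}\epsilon\Lambda',\qquad\cR(F)=\bbR\nu_*(F\epsilon)$$
make $qcoh(\Lambda')$ an abelian resolution of $X$ with the properties i)--iii) of Theorem \ref{main}. In particular $\cd(coh(\Lambda'))\leq\dim X+2$. Over the open set where $X$ is smooth and $\mu$ is an isomorphism, these functors are equivalences.
\end{thm}

\begin{proof}
In the local notation of Section \ref{local}, the indecomposable projective $\Lambda'_y$-modules are $E'_r=\Hom(T_y,R/g_r)$, $1\leq r\leq n$. The value of $E'_r$ at $R/g_s$ is $(g_r:g_s)/(g_r)$. Put $E'_0=0$. The map $f_r:E'_{r-1}\to E'_r$ is injective. Its cokernel $\nabla_r$ has the value $R/f_r$ for $s\geq r$ and zero for $s<r$. So $\pd(\nabla_r/\fm\nabla_r)\leq t$. As in \eqref{simple}, every simple module is the cokernel of an injection $\nabla_{r+1}/\fm\nabla_{r+1}\to\nabla_r/\fm\nabla_r$. Hence $\gldim\Lambda'_y\leq t+1$, and Lemma \ref{global} applies.

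Since $\cO_\Delta=\bbL\mu^*\cO_X$, the morphism $\nu$ is a Tor-independent base change of $\mu$. So it has finite Tor-dimension and $\bbR\nu_*\cO_\Delta=\cO_X$. Also $\epsilon\Lambda'\epsilon=\cO_\Delta$. This gives (R1), and (R2), (R3) are clear. Property ii) follows as before: $F\mapsto F\epsilon$ is a Serre quotient, and $\bbL\nu^*$ is a fully faithful left adjoint of $\bbR\nu_*$ on bounded coherent complexes. Over the open set in the statement $T$ is locally free over $\cO_X$, which gives the last assertion.
\end{proof}

\subsection{Hyperplane arrangements}
No blow-up is needed if the components of $X$ are already smooth. We get the following counterpart of Theorems 4.5 and 4.27 of \cite{L1}, in any characteristic and without general position.

\begin{cor}
Let $L_1,\dots,L_m$ be any hyperplanes in $\bbP^{n+1}$, not necessarily distinct. Put $X_s=L_1+\dots+L_s$, $X=X_m$ and $\Lambda'=\cEnd(\bigoplus_s\cO_{X_s})$. Then

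i) $\cL:\Perf(X)\to D^b(coh(\Lambda'))$ is fully faithful and $\cd(coh(\Lambda'))\leq n+2$;

ii) if $m=n+2$ and $n>0$, then every $\cL(\cO_X(l))$ is $n$-spherical.
\end{cor}

\begin{proof}
Part i) is Theorem \ref{hyp} with $\mu=\mathrm{id}$. Let us prove ii). By full faithfulness the self-extensions of $\cL(\cO_X(l))$ are $H^\bullet(X,\cO_X)=k\oplus k[-n]$.

The functor $\cR=(-)\otimes_{\Lambda'}T$ has the right adjoint $\bbR\cHom_X(T,-)$. The scheme $X$ is Gorenstein and $T$ is maximal Cohen--Macaulay, so
$$\bbR\cHom_X(T,\cO_X(l))=\epsilon\Lambda'(l)=\cL(\cO_X(l)).$$
Hence for $F\in D^b(coh(\Lambda'))$ the functor $\cR$ is bijective on both $\Ext^\bullet(\cL(\cO_X(l)),F)$ and $\Ext^\bullet(F,\cL(\cO_X(l)))$. The composition pairing between these spaces, with values in $\Ext^n(\cO_X(l),\cO_X(l))=k$, is therefore perfect by Serre duality on $X$, since $\omega_X\simeq\cO_X$.
\end{proof}

\begin{thebibliography}{BIKR}

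\bibitem[A]{A} M.~Auslander, {\it Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem[BK]{BK} A.~Bondal, M.~Kapranov, {\it Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, {\it Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol. II.

\bibitem[BV]{BV} A.~Bondal, M.~Van den Bergh, {\it Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[BIKR]{BIKR} I.~Burban, O.~Iyama, B.~Keller, I.~Reiten, {\it Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008).

\bibitem[CR]{CR} A.~Chatzistamatiou, K.~R\"ulling, {\it Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011).

\bibitem[D]{D} T.~De Deyn, {\it Categorical resolutions of filtered schemes}, arXiv:2309.08330.

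\bibitem[E]{E} A.~Efimov, {\it Homotopy finiteness of some DG categories from algebraic geometry}, J. Eur. Math. Soc. 22 (2020).

\bibitem[GS]{GS} B.~Gerpe Vilas, G.~Shuklin, {\it A crepant categorical resolution for simple normal crossing varieties}, arXiv:2612.35779.

\bibitem[HL]{HL} Y.~Hu, J.~Li, {\it Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011).

\bibitem[KK]{KK} H.~Krause, D.~Kussin, {\it Rouquier's theorem on representation dimension}, Contemp. Math. 406 (2006).

\bibitem[KL]{KL} A.~Kuznetsov, V.~Lunts, {\it Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015); arXiv:1212.6170.

\bibitem[L1]{L1} V.~Lunts, {\it Coherent sheaves on configuration schemes}, arXiv:math/0012061.

\bibitem[L2]{L2} V.~Lunts, {\it Categorical resolutions, poset schemes and Du Bois singularities}, Int. Math. Res. Not. (2012); arXiv:1011.6089.

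\bibitem[M]{M} J.~Miyachi, {\it Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem[Op]{Op} S.~Oppermann, {\it Lower bounds for Auslander's representation dimension}, Duke Math. J. 148 (2009).

\bibitem[O1]{O1} D.~Orlov, {\it Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).

\bibitem[O2]{O2} D.~Orlov, {\it Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[R]{R} R.~Rouquier, {\it Representation dimension of exterior algebras}, Invent. Math. 165 (2006).

\bibitem[T]{T} J.~Tate, {\it Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\end{thebibliography}

\end{document}
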